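\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rk}[equation]{Remark}

\newcommand{\bF}{\mathbb F}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fK}{\mathfrak K}
\newcommand{\bi}{\mathrm i}
\newcommand{\mra}{\mathrm a}
\newcommand{\mrb}{\mathrm b}
\newcommand{\mrc}{\mathrm c}
\newcommand{\mrd}{\mathrm d}
\newcommand{\su}{\mathsf u}
\newcommand{\sh}{\mathsf h}
\newcommand{\Diag}{\mathsf{Diag}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Mp}{\mathsf{Mp}}
\newcommand{\Orth}{\mathsf O}
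\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Tr}{\mathsf{Tr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Double covers of finite symplectic groups and Meyer's signature class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benson, Campagnolo, Ranicki and Rovi proved that the signature modulo $8$ of a
surface bundle over a surface is detected by a double cover of a finite quotient
$\fH$ of $\Sp(2g,\bZ)$. For $g\ge4$ this is the only nonsplit double cover of
$\fH$, and it pulls back to the only one of $\Sp(2g,\bZ/2^n)$ for every $n\ge2$.
We give a short, elementary proof of all parts of their main theorem. The cover
exists by the classical transformation formulas for theta constants. It is unique
because transvections can be lifted to any double cover compatibly with
conjugation, and the lifts are controlled by the lantern relation. We use neither
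Deligne's theorem, nor a group presentation, nor any previously computed Schur
multiplier.
\end{abstract}

\subjclass[2020]{20J06 (primary); 55R10, 11F27 (secondary)}

\maketitle

\section{Introduction}

Consider an oriented bundle $\Sigma_g\to M\to\Sigma_h$ whose fibre and base are
closed surfaces, and let $\chi\colon\pi_1(\Sigma_h)\to\Sp(2g,\bZ)$ be its
monodromy on the first cohomology of the fibre. According to
Meyer~\cite{Meyer:1973}, the signature of $M$ is the value of $\chi^*[\tau]$ on
$[\Sigma_h]$, for a certain class $[\tau]\in H^2(\Sp(2g,\bZ),\bZ)$. Up to sign,
$[\tau]$ is four times the class of the central extension
\[ 1\to\bZ\to\widetilde{\Sp(2g,\bZ)}\to\Sp(2g,\bZ)\to1 \]
induced by the universal cover of $\Sp(2g,\bR)$; see \cite[\S4]{Meyer:1972}, or
the account in Krannich and Randal-Williams~\cite{KRW}. For $g\ge3$ the group
$\Sp(2g,\bZ)$ is perfect, so $H^2(\Sp(2g,\bZ),\bZ)$ is torsion free and
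$\frac14[\tau]$ is well defined. Its reduction modulo two is then the class of the
metaplectic double cover $\Mp(2g,\bZ)=\widetilde{\Sp(2g,\bZ)}/2\bZ$.

Benson, Campagnolo, Ranicki and Rovi~\cite{BCRR} showed that this class is
inflated from a finite group $\fH$, an extension of $\Sp(2g,2)$ by
$(\bZ/2)^{2g+1}$. For $g\ge4$ they showed that it accounts for all of
$H^2(\fH,\bZ/2)$ and of $H^2(\Sp(2g,\bZ/2^n),\bZ/2)$, $n\ge2$. The aim of this
paper is a simpler proof of their result, which we restate as
Theorem~\ref{th:main}.

The proof in \cite{BCRR} produces the double cover by identifying $\fH$ with a
quotient of a group of Griess~\cite{Griess}, by means of cohomology computations of
Dempwolff~\cite{Dempwolff} and Steinberg~\cite{Steinberg}. It bounds the
cohomology from above using the value of $H_2(\Sp(2g,\bZ))$, the abelianisations
of congruence subgroups found by Sato~\cite{Sato}, and a theorem of
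Deligne~\cite{Deligne}. Benson~\cite{Benson} replaces the results of Griess and
Dempwolff by a Curtis--Tits presentation. The Schur multiplier of
$\Sp(2g,\bZ/2^n)$ was computed independently by Funar and
Pitsch~\cite{FP1,FP2}. Their proofs draw variously on Deligne's theorem, the
stability theorems of Stein~\cite{Stein}, work of Putman~\cite{Putman}, symplectic
$K$-theory, and central extensions of mapping class groups.

We need none of these results. For the upper bound, we take an arbitrary double
cover of $\Sp(2g,\bZ/2^n)$ and lift the transvections $T_v$ to elements $t_v$
which are permuted by conjugation. If $n\ge2$ and a single commutator vanishes,
then the $2^{n-1}$st powers of the $t_v$ generate a normal subgroup, and dividing
by it gives a double cover of $\Sp(2g,\bZ/2^{n-1})$. The commutator always
vanishes for $n\ge3$. For $n=1$ the same lifts show that the cover splits. So a
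double cover is determined by one sign, which appears at $n=2$.

This descent is the main contribution of the paper, but its ingredients have a
history. Choosing preferred lifts of root elements is Steinberg's
method~\cite{Steinberg}, and central extensions of symplectic groups with
generators indexed by vectors occur in Lavrenov~\cite{Lavrenov} and
Nosaka~\cite{Nosaka}. Playing the four factors on one side of the lantern relation
against the three on the other is familiar from mapping class groups; see
Harer~\cite{Harer} and Gervais~\cite{Gervais}.

For existence, we use the action of $\Mp(2g,\bZ)$ on the second order theta
constants, and here we claim no new idea. This action and its kernel were studied
by Runge~\cite{Runge}, building on Igusa~\cite{Igusa}, and the connection with
$\fH$ is made in \cite{Benson,BCRR}. Since the group acts on functions from the
outset, there are no relations to verify, and the link with $[\tau]$ is automatic.

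The paper is arranged as follows. Section~\ref{se:K} states the theorem and lists
the textbook facts that we assume. Section~\ref{se:theta} constructs the double
cover and reads off the structure of $\fH$. Section~\ref{se:lift} lifts the
transvections and deals with $\Sp(2g,2)$. Section~\ref{se:coho} carries out the
descent and finishes the proof.

\section{The quotient $\fH$ and the main theorem}\label{se:K}

Let $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$, and let
$\Sp(2g,R)$ be the group of matrices over a commutative ring $R$ which preserve the form
$\omega(u,v)=u^tJv$ on $R^{2g}$. The standard basis is
$e_1,\dots,e_g,f_1,\dots,f_g$, so that $\omega(e_i,f_i)=1$. We reserve
$\langle x,y\rangle$ for the dot product on $\bF_2^g$. The kernel of reduction
modulo $N$ on $\Sp(2g,\bZ)$ is denoted $\Gamma(2g,N)$.

\begin{defn}
For $X=\left(\begin{smallmatrix}I+2\mra&2\mrb\\2\mrc&I+2\mrd\end{smallmatrix}\right)$
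in $\Gamma(2g,2)$, put
\[ \pi(X)=(\Tr(\mra),\Diag(\mrb),\Diag(\mrc))\in\bF_2\oplus\bF_2^g\oplus\bF_2^g, \]
where $\Diag$ is the vector of diagonal entries. Let $\fK$ be the set of those $X$
with $\pi(X)=0$.
\end{defn}

The following is Theorem 2.2 of \cite{BCRR}, with the same numbering of its parts.

\begin{theorem}\label{th:main}
Suppose that $g\ge4$.
\begin{enumerate}
\item[\rm(i)] The set $\fK$ is a normal subgroup of $\Sp(2g,\bZ)$. Put
$\fH=\Sp(2g,\bZ)/\fK$.
\item[\rm(ii)] The subgroup $Z=\Gamma(2g,2)/\fK$ of $\fH$ is isomorphic to
$(\bZ/2)^{2g+1}$.
\item[\rm(iii)] The sequence $1\to Z\to\fH\to\Sp(2g,2)\to1$ is nonsplit.
\item[\rm(iv)] The formula
$\fq(X)=\Tr(\mra)+\langle\Diag(\mrb),\Diag(\mrc)\rangle$ defines a quadratic form
on $Z$ which is invariant under conjugation.
\item[\rm(v)] Conjugation on $Z$ is an isomorphism from $\Sp(2g,2)$ to the
orthogonal group $\Orth(2g+1,2)$ of $\fq$.
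\item[\rm(vi)] The group $H^2(\fH,\bZ/2)$ has order two. Let $\tilde\fH$ be the
central extension of $\fH$ by $\bZ/2$ given by its nonzero element.
\item[\rm(vii)] Inflation from $H^2(\fH,\bZ/2)$ to $H^2(\Sp(2g,\bZ/2^n),\bZ/2)$ is
bijective for all $n\ge2$.
\item[\rm(viii)] The inflation of the class of $\tilde\fH$ to
$H^2(\Sp(2g,\bZ),\bZ/2)$ is $\frac14[\tau]$ modulo two.
\item[\rm(ix)] The preimage of $Z$ in $\tilde\fH$ is an almost extraspecial group
$2^{1+(2g+1)}$.
\end{enumerate}
\end{theorem}

The group named in (ix) is the central product of $\bZ/4$ with an extraspecial
group of order $2^{1+2g}$.

We shall use some standard linear algebra. The \emph{transvection} along $v$ is
\[ T_v=I+vv^tJ\colon\ x\mapsto x+\omega(v,x)v. \]
It satisfies $T_v^r=I+rvv^tJ$, and $XT_vX^{-1}=T_{Xv}$ for symplectic $X$. Over
$\bZ/2^n$, call a vector \emph{unimodular} if it is nonzero modulo two, and call
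$(u,v)$ a \emph{hyperbolic pair} if $\omega(u,v)=1$. The symplectic group over
$\bZ/2^n$ is transitive on unimodular vectors and on hyperbolic pairs, and is
generated by the $T_v$ with $v$ unimodular. The proofs are the usual ones for a
field \cite[Chapter 8]{Taylor}, resting on the fact that a power of $T_{v-u}$
takes $u$ to $v$ when $\omega(u,v)$ is a unit. In particular, $\Sp(2g,\bZ)$ maps
onto $\Sp(2g,\bZ/2^n)$. Over $\bF_2$ we also use Witt's theorem, that an isometry
between subspaces of a symplectic space extends to the whole space
\cite[Chapter 7]{Taylor}.

From group cohomology \cite{Brown} we need the classification of central
extensions by $H^2$, the five-term exact sequence, and the fact that restriction
to a subgroup of odd index is injective on $H^2(-,\bZ/2)$.

\section{Theta constants and the almost extraspecial group}\label{se:theta}

For $B$ a symmetric integer matrix and $A\in\GL(g,\bZ)$, set
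\[ \su(B)=\begin{pmatrix}I&B\\0&I\end{pmatrix},\qquad
\sh(A)=\begin{pmatrix}A&0\\0&(A^t)^{-1}\end{pmatrix}. \]
Let $\delta$ be the matrix $\sh(A)$ which negates $e_1$ and $f_1$ and fixes the
other basis vectors. It is classical that $J$, the $\su(B)$ and the $\sh(A)$
generate $\Sp(2g,\bZ)$ \cite[Appendix to \S II.5]{Mumford}. The level two analogue
is also classical \cite{Igusa,Mumford}, and we recall its proof.

\begin{lemma}\label{le:gens}
The group $\Gamma(2g,2)$ is generated by the matrices $\su(2B)$, their transposes,
and the $\sh(A)$ with $A\equiv I\pmod2$.
\end{lemma}
\begin{proof}
Let $X\in\Gamma(2g,2)$ and write $Xe_1=(x,y)$. Then $x_1$ is odd, and the entries
$x_2,\dots,x_g,y_1,\dots,y_g$ are even. Let $s$ be the first nonzero entry in this
list. Left multiplication by a generator will add $\pm2s$ to $x_1$, or $\pm2x_1$
to $s$, without disturbing the earlier zeros. One of these moves decreases
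$|x_1|+|s|$. Repeating, and using $\delta$ if necessary, we reach $Xe_1=e_1$. Now
$Xf_1$ has $f_1$-coordinate $1$ and its other coordinates are even. An $\sh(A)$
fixing $e_1$, followed by a $\su(2B)$, takes it to $f_1$. The lemma follows by
induction on $g$.
\end{proof}

The group $\Sp(2g,\bR)$ acts on the symmetric complex $g\times g$ matrices
$\Omega$ with positive definite imaginary part, by
$X\Omega=(A\Omega+B)(C\Omega+D)^{-1}$ for
$X=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$. Its connected
double cover consists of the pairs $(X,\phi)$, where $\phi(\Omega)$ is a
holomorphic square root of $\det(C\Omega+D)$, with product
\[ (X,\phi)(X',\phi')=(XX',\ \Omega\mapsto\phi(X'\Omega)\phi'(\Omega)). \]
The pairs with $X$ integral form $\Mp(2g,\bZ)$. This group acts on functions of
$\Omega$, on the right, by $F(\Omega)\mapsto\phi(\Omega)^{-1}F(X\Omega)$.
Accordingly, we compose operators on functions from left to right. The central
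element $(I,-1)$ acts as $-1$.

The \emph{second order theta constants} are the functions
\[ \theta_w(\Omega)=\sum_{x\in\bZ^g,\ x\equiv w\bmod 2}
\exp(\pi\bi\,x^t\Omega x/2),\qquad w\in\bF_2^g. \]
The two lifts of each generator of $\Sp(2g,\bZ)$ act on them as follows, with
signs independent of $w$:
\begin{equation}\label{eq:theta}
\begin{aligned}
\su(B)&\colon\ \theta_w\mapsto\pm\,\bi^{\,w^tBw}\,\theta_w,\\
\sh(A)&\colon\ \theta_w\mapsto\pm\sqrt{\det A}\ \theta_{A^tw},\\
J&\colon\ \theta_w\mapsto\pm(1-\bi)^{-g}\sum_{w'}(-1)^{\langle w,w'\rangle}\theta_{w'}.
\end{aligned}
\end{equation}
The first two lines are read off from the series, since $x^tBx$ modulo four
depends only on $x$ modulo two. The third is the Poisson summation formula
\cite[\S II.5]{Mumford}, in the form
\[ \theta_w(-\Omega^{-1})=\det(\Omega/2\bi)^{1/2}
\sum_{x\in\bZ^g}(-1)^{\langle w,x\rangle}\exp(\pi\bi\,x^t\Omega x/2). \]
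The $\theta_w$ are positive at $\Omega=\bi I$, and they transform by distinct
characters under the translations $\Omega\mapsto\Omega+2B$. So they form a basis
of their span $\Theta$, and \eqref{eq:theta} gives a representation
$\rho\colon\Mp(2g,\bZ)\to\GL(\Theta)$.

For $x,y\in\bF_2^g$, define operators on $\Theta$ by
$D_x\colon\theta_w\mapsto(-1)^{\langle x,w\rangle}\theta_w$ and
$P_y\colon\theta_w\mapsto\theta_{w+y}$. Then
$D_xP_y=(-1)^{\langle x,y\rangle}P_yD_x$. So the $\pm D_xP_y$ form an extraspecial
group of order $2^{1+2g}$, and the $\bi^kD_xP_y$ form an almost extraspecial group
$E$. In $E$ we have
\begin{equation}\label{eq:square}
(\bi^kD_xP_y)^2=(-1)^{k+\langle x,y\rangle}.
\end{equation}

\begin{prop}\label{pr:rho}
The map $\pi$ is a surjective homomorphism. If $X\in\Gamma(2g,2)$ and
$\pi(X)=(k,x,y)$, then the two lifts of $X$ act on $\Theta$ as $\pm\bi^kD_xP_y$.
\end{prop}
\begin{proof}
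Additivity follows from $(I+2Y)(I+2Y')\equiv I+2(Y+Y')\pmod4$. For surjectivity,
evaluate on $\delta$, the $\su(2B)$ and their transposes.

The second statement equates two homomorphisms from $\Gamma(2g,2)$ to
$\GL(\Theta)/\{\pm1\}$, so we check it on the generators in Lemma~\ref{le:gens},
using \eqref{eq:theta}. The matrix $\su(2B)$ acts as $\pm D_{\Diag(B)}$. Its
transpose is $J\su(-2B)J^{-1}$, and so acts as $\pm P_{\Diag(B)}$. If $A=I+2\mra$
then $\det A\equiv1+2\Tr(\mra)\pmod4$, so $\sh(A)$ acts as $\pm\bi^{\Tr(\mra)}$.
\end{proof}

\begin{cor}\label{co:exist}
Parts {\rm(i)}, {\rm(ii)} and {\rm(iv)} of Theorem~\ref{th:main} hold. There is a
double cover of $\fH$ whose pullback to $\Sp(2g,\bZ)$ is $\Mp(2g,\bZ)$. In it, the
preimage of $Z$ is isomorphic to $E$, and both lifts of $\delta\fK$ have order four.
\end{cor}
\begin{proof}
Let $\tilde\fK$ consist of the elements of $\ker\rho$ lying over $\Gamma(2g,2)$.
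It is normal in $\Mp(2g,\bZ)$, and by the proposition it maps isomorphically onto
$\fK$. This gives (i), and $\pi$ gives the isomorphism in (ii). By
\eqref{eq:square}, a lift of $X\in\Gamma(2g,2)$ acts with square $(-1)^{\fq(X)}$,
which gives (iv). The required cover is $\Mp(2g,\bZ)/\tilde\fK$. Indeed, $\rho$
identifies the preimage of $Z$ with $E$, and the lifts of $\delta\fK$ with $\pm\bi$.
\end{proof}

\begin{prop}\label{pr:structure}
Parts {\rm(iii)} and {\rm(v)} of Theorem~\ref{th:main} hold.
\end{prop}
\begin{proof}
Write $Z$ additively, with coordinates given by $\pi$. For $z=(k,x,y)$ put
$\bar z=(x,y)\in\bF_2^{2g}$. This map sends $T_v^2$ to $v$, and it kills $\delta$,
which is central in $\fH$ because it acts on $\Theta$ by scalars. These elements
span $Z$, so the map is $\Sp(2g,2)$-equivariant. The bilinear form associated with
$\fq$ is $\fb(z,z')=\omega(\bar z,\bar z')$. Its radical is $\{0,\delta\}$, and
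$\fq(z+\delta)=\fq(z)+1$.

An isometry of $\fq$ therefore induces an element of $\Sp(2g,2)$, and is
determined by it, because $z$ is determined by $\bar z$ and $\fq(z)$. Thus in
$\Sp(2g,2)\to\Orth(2g+1,2)\to\Sp(2g,2)$ the composite is the identity and the
second map is injective. This proves (v).

Let $T$ be the image of $T_{e_1}$ in $\fH$, and let $s=T^2\in Z$, so that
$\bar s=e_1$ and $\fq(s)=0$. If the sequence in (iii) were split, we would have
$(Tz)^2=1$ for some $z\in Z$, that is, $T^{-1}zT=z+s$. Invariance of $\fq$ then
forces $\omega(\bar z,e_1)=\fb(z,s)=0$. So $T$ fixes $\bar z$, whereas it should
move it to $\bar z+e_1$. This proves (iii).
\end{proof}

\begin{rk}
Testing for a splitting on one involution is an idea from
\cite[Section 6]{BCRR}. It has to be applied in $\fH$ itself, rather than modulo
$\delta$ as is done there: the map $e_1\mapsto f_1\mapsto-e_1$ reduces to a
transvection modulo two, and has square $\delta$.
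\end{rk}

\section{Transvections and their lifts}\label{se:lift}

From now on $g\ge4$, $R=\bZ/2^n$ with $n\ge1$, and $G_n=\Sp(2g,R)$. We fix an
arbitrary central extension
\[ 1\to\{\pm1\}\to\hat G\to G_n\to1, \]
and note that $G_n$ acts on $\hat G$ by conjugation.

If $u$ and $v$ are orthogonal then $T_uT_v=I+(uu^t+vv^t)J$. For pairwise
orthogonal $a$, $b$, $c$, expanding in this way gives the \emph{lantern relation}
\begin{equation}\label{eq:lantern}
T_aT_bT_cT_{a+b+c}=T_{a+b}T_{a+c}T_{b+c}.
\end{equation}

Next we describe the stabiliser of a vector. Let $(e,f)$ be a hyperbolic pair in
$R^{2k}$, with orthogonal complement $V$. For $w\in V$, put
\[ L_w=T_{e+w}T_w^{-1}T_e^{-1}\colon\ x\mapsto x+\omega(w,x)e+\omega(e,x)w. \]
These maps commute with $T_e$ and satisfy
$L_wL_{w'}=L_{w+w'}T_e^{\omega(w,w')}$. So the elements $L_wT_e^r$ form a group
$N$, normalised by $\Sp(V)$. Since $L_wT_e^r$ fixes $e$ and sends $f$ to $f+w+re$,
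the group $N$ is simply transitive on the vectors $f'$ with $\omega(e,f')=1$.
Hence the stabiliser of $e$ in $\Sp(2k,R)$ is
\begin{equation}\label{eq:stab}
S=N\rtimes\Sp(V).
\end{equation}

\begin{lemma}\label{le:lift}
The transvections $T_v$, for $v$ unimodular, have lifts $t_v\in\hat G$ such that
\begin{enumerate}
\item[\rm(i)] $Xt_vX^{-1}=t_{Xv}$ for all $X\in G_n$,
\item[\rm(ii)] $t_u$ and $t_v$ commute if $\omega(u,v)=0$, and
\item[\rm(iii)] $t_v^{2^n}=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $(e,f)=(e_1,f_1)$ in $R^{2g}$, and choose any lift $t_e$ of $T_e$. The
stabiliser $S$ acts on $t_e$ through a character
$\varepsilon\colon S\to\{\pm1\}$. By \eqref{eq:stab}, $S$ is generated by $T_e$
together with the $T_w$ and $T_{e+w}$ for unimodular $w\in V$. The $T_w$ and
$T_{e+w}$ are all conjugate in $S$, because $\Sp(V)$ is transitive on the $w$, and
$L_{w'}w=e+w$ when $\omega(w',w)=1$. So $\varepsilon$ has a common value $\lambda$
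on them. Relation \eqref{eq:lantern} for $(e_2,e_3,e_4)$ gives
$\lambda^4=\lambda^3$, so $\lambda=1$. The same relation for $(e_1,e_2,e_3)$ then
gives $\varepsilon(T_e)=1$.

Thus $S$ centralises $t_e$, and $t_{Xe}=Xt_eX^{-1}$ is well defined. This gives
(i), and (ii) is the case $X=T_u$. By (i), the sign $\mu=t_v^{2^n}$ is independent
of $v$. For $(e_1,e_2,e_3)$, the lifts satisfy \eqref{eq:lantern} up to sign, and
all seven commute. Raising to the power $2^n$ gives $\mu^4=\mu^3$, which proves (iii).
\end{proof}

The next statement is due to Steinberg~\cite{Steinberg}. The lifts give a quick proof.

\begin{prop}\label{pr:level2}
We have $H^2(G_1,\bZ/2)=0$.
\end{prop}
\begin{proof}
Let $n=1$. We show by induction on $k\leq g$ that $\hat G$ splits over the
subgroup $\Sp(2k,2)$ acting on the span of $e_1,f_1,\dots,e_k,f_k$. The case $k=0$
is trivial. For $k\ge1$, take $(e,f)=(e_k,f_k)$ in \eqref{eq:stab}. The index
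$2^{2k}-1$ of $S$ is odd, so it is enough to split $\hat G$ over $S$. It splits
over $\Sp(V)$ by induction. So it is enough to find a subgroup of $\hat G$ which
is normalised by $\Sp(V)$ and maps isomorphically onto $N$.

For nonzero $w\in V$ put $\ell_w=t_{e+w}t_wt_e$. By Lemma~\ref{le:lift}, this lift
of $L_w$ has square $1$ and commutes with $t_e$, and $X\ell_wX^{-1}=\ell_{Xw}$ for
$X\in\Sp(V)$. For distinct nonzero $w$, $w'$ we have
\[ \ell_w\ell_{w'}=\pm\,\ell_{w+w'}\,t_e^{\omega(w,w')}, \]
and by Witt's theorem the sign depends only on $\omega(w,w')$. Negating all the
$\ell_w$ if necessary, we make the sign positive when $\omega(w,w')=0$. We absorb
the other sign into an element $s=\pm t_e$. With $\ell_0=1$, we now have
$\ell_w\ell_{w'}=\ell_{w+w'}s^{\omega(w,w')}$ for all $w,w'\in V$, and $s^2=1$.
The elements $\ell_w$ and $\ell_ws$ form the required subgroup.
\end{proof}

\section{Descent and degree two cohomology}\label{se:coho}

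Now let $n\ge2$, and put $m=2^{n-1}$ and $(e,f)=(e_1,f_1)$. The kernel $Q$ of
$G_n\to G_{n-1}$ consists of the matrices $I+mYJ$, where $Y$ is a symmetric
$2g\times2g$ matrix over $\bF_2$. It is elementary abelian of rank $g(2g+1)$, and
is generated by the $T_v^m$, which correspond to $Y=vv^t$. Conjugation by $X$
sends $Y$ to $XYX^t$.

For $v$ unimodular, put $z_v=t_v^m$. By Lemma~\ref{le:lift}, we have $z_v^2=1$ and
$Xz_vX^{-1}=z_{Xv}$. Since $T_f^{-2}e=e+2f$, the equation $z_{e+2f}=z_e$ holds if
and only if $t_f^2$ commutes with $z_e$.

\begin{prop}\label{pr:descent}
If $z_{e+2f}=z_e$, then the class of $\hat G$ is inflated from $G_{n-1}$.
\end{prop}
\begin{proof}
Conjugating by powers of $t_f^2$ gives $z_{e+2rf}=z_e$ for all $r$. By
transitivity on hyperbolic pairs, $z_{v+2b}=z_v$ whenever $\omega(v,b)$ is odd.
Any other $b$ is a sum of two such vectors, so $z_v$ depends only on $v$ modulo
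two. We may therefore index these elements by $v\in\bF_2^{2g}$, setting $z_0=1$.
It also follows that $Q$ centralises every $z_v$. So the $z_v$ generate an
elementary abelian normal subgroup $\tilde Q$ of $\hat G$, which maps onto $Q$.

For a subspace $W$ of $\bF_2^{2g}$, let $z(W)=\prod_{v\in W}z_v$. We claim that
$z(W)=1$ if $\dim W=3$. In that dimension $\sum_{v\in W}vv^t=0$, so $z(W)$ is a
sign. By Witt's theorem, it depends only on whether $W$ is isotropic. In the
isotropic case it is $1$, as we see by lifting \eqref{eq:lantern} for
$(e_1,e_2,e_3)$ and raising it to the even power $m$. Let $\nu$ be the sign in the
other case, and let $W_4$ be the span of $e_1,f_1,e_2,e_3$. A plane in $W_4$ lies
in exactly three $3$-dimensional subspaces $W$ of $W_4$, and the product of the
three elements $z(W)$ is $z(W_4)$. For the plane spanned by $e_2,e_3$, all three
subspaces are isotropic. For the plane spanned by $e_1,f_1$, none is. So
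$1=z(W_4)=\nu^3$, and the claim is proved.

Thus for linearly independent $a$, $b$, $c$ we have
\[ z_{a+b+c}=z_{a+b}z_{a+c}z_{b+c}z_az_bz_c. \]
Taking $a$, $b$, $c$ with disjoint supports, we see inductively that $\tilde Q$ is
generated by those $z_v$ for which $v$ has one or two nonzero coordinates. There
are $g(2g+1)$ such vectors, so $\tilde Q\to Q$ is an isomorphism. Hence
$\hat G/\tilde Q$ is a double cover of $G_{n-1}$, and $\hat G$ is its pullback.
\end{proof}

\begin{lemma}\label{le:automatic}
If $n\ge3$, then $z_{e+2f}=z_e$.
\end{lemma}
\begin{proof}
Put $s=t_e^{m/2}$. Since $m/2$ is even, the image of $s$ in $G_n$ centralises $Q$,
so conjugation by $s$ multiplies each $z_v$ by a sign. Hence $z_e=s^2$ commutes
with every $z_v$, and by conjugation the $z_v$ all commute with each other. The
signs for $z_f$ and for $z_{e+f}=t_ez_ft_e^{-1}$ agree, because $s$ commutes with
$t_e$. So $\eta=z_ez_fz_{e+f}$ commutes with $s$, and $\eta^2=1$.

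The element $\eta$ is a lift of $I+m(ef^t+fe^t)J$. As $2m$ and $m^2/2$ are zero in
$R$, we have
\[ T_{e+2f}^{m/2}=I+\tfrac m2\,ee^tJ+m(ef^t+fe^t)J
=T_e^{m/2}\bigl(I+m(ef^t+fe^t)J\bigr). \]
Therefore $t_{e+2f}^{m/2}=\pm s\eta$, and squaring gives $z_{e+2f}=s^2=z_e$.
\end{proof}

\begin{cor}\label{co:bound}
For $n\ge2$, the group $H^2(G_n,\bZ/2)$ has order at most two.
\end{cor}
\begin{proof}
By Proposition~\ref{pr:descent} and Lemma~\ref{le:automatic}, every class is
inflated from $G_2$, so we may take $n=2$. The elements $T_e^2$ and $T_f^2$
commute in $G_2$. In the extension given by a cocycle $\alpha$, the commutator of
their lifts is $\alpha(T_e^2,T_f^2)-\alpha(T_f^2,T_e^2)$. This defines a
homomorphism $H^2(G_2,\bZ/2)\to\bZ/2$. A class in its kernel is inflated from
$G_1$ by Proposition~\ref{pr:descent}, and so is zero by
Proposition~\ref{pr:level2}.
\end{proof}

Since $\fK$ contains $\Gamma(2g,4)$, the group $\fH$ is a quotient of $G_2$.

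\begin{lemma}\label{le:inj}
Inflation $H^2(\fH,\bZ/2)\to H^2(G_2,\bZ/2)$ is injective.
\end{lemma}
\begin{proof}
Let $Q_0$ be the kernel of $G_2\to\fH$. As in \cite[Section 6]{BCRR}, the
five-term sequence reduces us to showing that a $G_2$-invariant homomorphism
$Q_0\to\bZ/2$ is zero. By the definition of $\fK$, the group $Q_0$ consists of the
$I+2YJ$ with $Y$ symmetric, $\Diag(Y)=0$ and $\sum_{i=1}^gY_{i,g+i}=0$. These $Y$
are spanned by the matrices $u\cdot v=uv^t+vu^t$, where $u$ and $v$ are
independent and orthogonal. Indeed, it suffices to take the orthogonal pairs of
distinct basis vectors and the pairs $(e_1+e_i,f_1+f_i)$ with $i>1$. By Witt's
theorem, an invariant homomorphism has the same value on all these $u\cdot v$.
That value is zero, since $e_1\cdot e_2+e_1\cdot e_3=e_1\cdot(e_2+e_3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Parts (i)--(v) are Corollary~\ref{co:exist} and Proposition~\ref{pr:structure}.
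Let $\xi\in H^2(\fH,\bZ/2)$ be the class of the cover in Corollary~\ref{co:exist}.
For $n\ge2$, the matrix $\delta$ is an involution in $G_n$, and both of its lifts
to the pulled back cover have order four. So the inflation of $\xi$ to $G_n$ is
nonzero. By Corollary~\ref{co:bound}, it is the only nonzero class in
$H^2(G_n,\bZ/2)$. Lemma~\ref{le:inj} now gives $H^2(\fH,\bZ/2)=\{0,\xi\}$. This
proves (vi) and (vii), and shows that $\tilde\fH$ is the cover in
Corollary~\ref{co:exist}. Its pullback to $\Sp(2g,\bZ)$ is therefore
$\Mp(2g,\bZ)$, whose class is $\frac14[\tau]$ modulo two, and its restriction to
$Z$ is $E$. This proves (viii) and (ix).
\end{proof}

\begin{rk}
The vector $e_4$ is used once, in the proof of Lemma~\ref{le:lift}. Everywhere
else $g\ge3$ would do. The hypothesis $g\ge4$ cannot be dropped, because
$\Sp(6,2)$ has a nonsplit double cover \cite{Steinberg}.
\end{rk}

\end{document}
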